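# Floer homology and the heat flow: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Salamon–Weber theorem that the filtered Floer homology of a cotangent bundle is the Morse homology of the heat flow on the loop space. Multiplying the Floer equation by the adjugate of its linear part gives an equivalent semilinear equation. The Green's function of the new equation is norm-continuous in the adiabatic parameter, up to and including the heat equation. The theorem then follows from the contraction principle on one fixed Banach space.

## 1. Introduction

Let $M$ be a closed Riemannian manifold, not necessarily orientable, and let $\mathcal LM$ be its free loop space. For a smooth potential $V:S^1\times M\to\mathbb R$ put
$$S_V(x)=\int_0^1\Big(\tfrac12|\dot x|^2-V(t,x)\Big)dt,\qquad H_V(t,x,y)=\tfrac12|y|^2+V(t,x).$$
Write $HF^a_*$ for Floer homology below action $a$. Write $HM^a_*$ for the Morse homology below level $a$ of the heat flow, that is, of the negative $L^2$ gradient flow of $S_V$.

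**Theorem 1** (Salamon–Weber [SW, Theorem 1.1]). *Assume that $S_V$ is Morse and that $a$ is a regular value of $S_V$ or $a=\infty$. For every principal ideal domain $R$ there is a natural isomorphism*
$$HF^a_*(T^*M,H_V;R)\cong HM^a_*(\mathcal LM,S_V;R).$$
*It respects the components of $\mathcal LM$ and commutes with the homomorphisms from level $a$ to level $b>a$.*

We use the signs of [SW], which are described in Section 5. With the untwisted Floer–Hofer signs the statement can fail when $w_2(M)$ does not vanish on tori [K, Se, AS2]. As in [SW], Theorem 1 and Weber's theorem [W3] together identify $HF^a_*$ with the singular homology of $\{S_V\le a\}$. Our proof of Theorem 1 does not use [W3].

### Earlier proofs

Viterbo [V] first related Floer homology to loop space homology, using generating functions. Kragh [K] and Abouzaid [Ab] gave later treatments. The first three approaches are compared in [W1].

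Salamon and Weber treat the heat equation as a singular limit of Floer equations. Their proof uses weighted norms, a multiplier theorem and a weighted Newton iteration. It also needs a bubbling argument, uniform estimates on second derivatives, uniform exponential decay, and a refined parabolic implicit function theorem.

The simplest earlier method we know is that of Abbondandolo and Schwarz [AS1, AS2, AS3]. It counts Floer half-cylinders with boundary over unstable manifolds, and it applies to more general Hamiltonians. This boundary value problem needs its own index formula, transversality, compactness, gluing and orientations. The method yields $W^{1,2}$ Morse homology, so [W3] is then needed to reach Theorem 1.

### What is new

We keep the parameter $\varepsilon$ of [SW] and show that $\varepsilon\to0$ is a regular perturbation. Put
$$L_\varepsilon=\varepsilon^2\partial_s^2+\partial_t^2-\partial_s,\qquad d_\varepsilon=(\varepsilon\partial_s,\partial_t).$$
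There are two observations.

1. The Floer equation is equivalent to a system with principal part $L_\varepsilon z$, whose other terms involve only $z$ and $d_\varepsilon z$ (Lemma 4).
2. The operators $(1-L_\varepsilon)^{-1}$ and $d_\varepsilon(1-L_\varepsilon)^{-1}$ are norm-continuous in $\varepsilon\in[0,1]$ (Lemma 3).

These give the a priori bounds, the bijection of trajectories, the equality of indices and the comparison of signs. The uniform estimates all come from one integral of the heat kernel. No auxiliary moduli space or new gluing theorem is needed.

We also obtain two statements that are not proved in [SW]. The isomorphism commutes with continuation maps, and corresponding trajectories are at uniform distance $O(\varepsilon^2)$.

Some ingredients are borrowed. The extra variable in Section 3 is Ilmanen's idea, used in [SW, Appendix B] for a mean value inequality. The differential inequality for $|v|^2$ and the local $L^2$ bound on $v$ in Lemma 5 come from [SW]; we reprove them. Parabolic limits of semilinear elliptic equations are familiar from the theory of fast travelling waves [Sch, VZ].

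## 2. Setting

Fix a regular value $a<\infty$. Identify $T^*M$ with $TM$ and put $Z=\mathbb R\times S^1$. We take as known the foundations (A)–(D) of the two homology theories. None of them compares the two equations or asserts anything uniform as $\varepsilon\to0$.

**(A) Perturbations** [W2, §1.1 and Theorem 1.14]. To obtain transversality for the heat flow, one replaces $\int V(t,x)\,dt$ by a nearby function $\mathcal V:\mathcal LM\to\mathbb R$. One can arrange that $S_{\mathcal V}=\frac12\int|\dot x|^2-\mathcal V$ has the same finitely many critical points below $a$, agrees with $S_V$ near them, and is Morse–Smale below $a$. We call such a $\mathcal V$ *admissible*, and we call these critical points *generators*.

Let $G$ be the $L^2$ gradient of $\mathcal V$ and $\mathcal H$ its covariant Hessian. The axioms for perturbations imply
$$|\mathcal V|+|G|\le C,\qquad |\nabla_tG(x)|\le C(1+|\dot x|),\qquad \|\mathcal H\xi\|_\infty\le C\|\xi\|_\infty. \tag{1}$$
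They also imply that $G$ is a smooth map from $C^k$ loops to $C^k$ vector fields, with each derivative bounded on bounded sets. Along a smooth loop, $\mathcal H$ has *order zero*, meaning that it is bounded on every $W^{k,p}(S^1)$. If $S_V$ is already Morse–Smale, one can simply take $G=\nabla V$.

For $z=(u,v):Z\to TM$ and $0\le\varepsilon\le1$ consider
$$e_\varepsilon(z)=\begin{pmatrix}e_1\\ e_2\end{pmatrix}:=\begin{pmatrix}\partial_su-\nabla_tv-G(u)\\ v-\partial_tu-\varepsilon^2\nabla_sv\end{pmatrix}=0. \tag{2}$$
For $\varepsilon=0$ this is the heat equation, with $v=\partial_tu$. For $\varepsilon>0$ it is, after rescaling $s$, Floer's equation for the almost complex structure of a rescaled metric. Along a solution, the action $\mathcal A=\int(\langle v,\partial_tu\rangle-\frac12|v|^2)\,dt-\mathcal V(u)$ satisfies
$$\frac{d}{ds}\mathcal A=-\|\partial_su\|^2-\varepsilon^2\|\nabla_sv\|^2. \tag{3}$$
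Here and below, unlabelled norms of vector fields are $L^2(S^1)$ norms.

**(B) Asymptotics** ([Sa]; [W2, Theorems 1.6 and 1.9]). For fixed $\varepsilon\ge0$, classical solutions of (2) are smooth. A bounded solution of finite energy and action at most $a$ converges as $s\to\pm\infty$ to $(x^\pm,\dot x^\pm)$, where $x^\pm$ are generators. The convergence is exponential with all derivatives. We call such a solution an *$\varepsilon$-trajectory*, or a *heat trajectory* when $\varepsilon=0$.

**(C) Fredholm theory** ([Sa]; [DLS]; [W2, Theorem 1.10]). Linear Cauchy–Riemann and heat operators on $Z$, with terms of order zero and invertible self-adjoint asymptotic operators, are Fredholm into $L^4$. Their domains are respectively $W^{1,4}$ and
$$\mathcal W=\{\xi:\ \xi,\ \partial_s\xi,\ \partial_t\xi,\ \partial_t^2\xi\in L^4\}.$$
Their kernels and those of their adjoints consist of smooth, exponentially decaying sections. The index of a heat operator is the difference of the Morse indices. A trajectory is *regular* if its linearized operator is onto. In particular, a nonconstant regular heat trajectory lowers the Morse index.

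**(D) The two homologies** ([Sa]; [AS1]; [W2, Theorem 1.1]). The group $HM^a_*$ is the homology of the complex $CM^a(\mathcal V)$ whose differential counts heat trajectories of index one, modulo shift and with signs.

Suppose that $\varepsilon>0$ and all $\varepsilon$-trajectories of index at most one are regular. Then the same count defines a complex $CF^a(\mathcal V,\varepsilon)$, which computes $HF^a_*$ by Floer's continuation principle. (A small perturbation makes the other trajectories regular without changing the count.) As in [SW], this principle is applied with the term $G$. That term is nonlocal, but it is bounded, of order zero, and local near the generators, so the usual arguments apply. The $C^0$ bound they require is checked in Remark 6.

On each side, different choices are identified by continuation maps, which count solutions of index zero for $s$-dependent data. An *admissible homotopy* $\mathcal V_s$ is a linear interpolation between two admissible perturbations over $|s|\le1$, plus a small generic potential $W(s,t,x)$ supported there. Its heat solutions are regular. All perturbations are taken so small that solutions starting at a generator stay below level $a$.

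The maps for $a<b$ are induced by inclusions of subcomplexes. The groups for $a=\infty$ are the direct limits.

Theorem 1 will follow from the next result.

**Theorem 2.** *Let $\mathcal V$ be admissible. There is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$ and all generators with $\operatorname{ind}x^--\operatorname{ind}x^+\le1$. Modulo shift, there is a sign-preserving bijection $z_0\mapsto z_\varepsilon$ between nonconstant heat trajectories and nonconstant $\varepsilon$-trajectories from $x^-$ to $x^+$. Each $z_\varepsilon$ is regular and lies at uniform distance $O(\varepsilon^2)$ from $z_0$.*

*The same holds for all the continuation solutions of an admissible homotopy, with index difference at most $0$ and without shifts.*

Throughout, $C$ denotes constants independent of $\varepsilon$.

## 3. The Green's function

Regard a function $f$ on $Z$ as a periodic function on $\mathbb R^2$, and put $\tilde f(s,q,t)=f(s+\varepsilon q,t)$. This substitution turns $L_\varepsilon$ into the heat operator $\partial_q^2+\partial_t^2-\partial_s$. It turns $d_\varepsilon$ into the spatial gradient $(\partial_q,\partial_t)$.

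The fundamental solution of $1+\partial_s-\partial_q^2-\partial_t^2$ is
$$k(r,q,\tau)=\frac1{4\pi r}\,e^{-r-(q^2+\tau^2)/4r}\quad(r>0),\qquad k=0\quad(r\le0).$$
Put $\kappa=(k,\partial_qk,\partial_\tau k)$ and
$$\kappa_\varepsilon(r,\tau)=\int_{\mathbb R}\kappa(r-\varepsilon q,q,\tau)\,dq,$$
and let $k_\varepsilon\ge0$ be the first component of $\kappa_\varepsilon$. The symbol of $1-L_\varepsilon$ has no zeros, so this operator is injective on tempered distributions. For $h$ in $L^4$ or $L^\infty$ we therefore have
$$K_\varepsilon h:=(1-L_\varepsilon)^{-1}h=k_\varepsilon*h,\qquad j_\varepsilon h:=(K_\varepsilon h,\ d_\varepsilon K_\varepsilon h)=\kappa_\varepsilon*h.$$
By the classical $L^p$ theory, $K_\varepsilon$ is an isomorphism from $L^4$ onto $W^{2,4}$ if $\varepsilon>0$, and onto $\mathcal W$ if $\varepsilon=0$. We need no bound on these isomorphisms.

Let $Y=C^1(S^1)\times C^0(S^1)$. With $\zeta=K_\varepsilon h$, we also regard $j_\varepsilon h$ as the path $s\mapsto(\zeta(s),\varepsilon\partial_s\zeta(s))$ in $Y$.

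**Lemma 3.**

1. *The map $\varepsilon\mapsto\kappa_\varepsilon\in L^1(\mathbb R^2)$ is continuous on $[0,1]$.*
2. *The operators $j_\varepsilon:L^4(Z)\to L^4(\mathbb R,Y)\cap C_0(\mathbb R,Y)$ are bounded and depend norm-continuously on $\varepsilon\in[0,1]$.*
3. *If $f$ is smooth and bounded with all its derivatives, then $\|d_\varepsilon f\|_\infty^2\le C\|f\|_\infty\|L_\varepsilon f\|_\infty$.*

*Proof.* The formula for $k$ gives, for $r>0$,
$$|\kappa|\le C(r+q^2+\tau^2)^{-3/2}e^{-(r+|q|+|\tau|)/4}.$$
Put $\|\psi\|_*=\|e^{(|r|+|\tau|)/8}\psi\|_{L^{4/3}(\mathbb R^2)}$. Since $\iint_{r>0}(r+q^2+\tau^2)^{-2}\,dr\,d\tau=\pi/|q|$, we get
$$\|\kappa(\cdot-\varepsilon q,q,\cdot)\|_*\le C|q|^{-3/4}e^{-|q|/8}.$$
This is integrable in $q$. Translation is continuous for $\|\cdot\|_*$, so dominated convergence shows that $\kappa_\varepsilon$ is continuous in this norm.

Now (1) and (2) follow from Hölder's inequality, which gives $\|\psi\|_{L^1}\le C\|\psi\|_*$ and
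$$\sup_t|\psi*h(s,t)|^4\le C\|\psi\|_*^4\int e^{-|r|/2}\|h(s-r)\|^4_{L^4(S^1)}\,dr.$$

For (3), let $F(s,q,t)=\tilde f(\lambda^2s,\lambda q,\lambda t)$. Differentiating $F=k*(1+\partial_s-\partial_q^2-\partial_t^2)F$ gives
$$\lambda\|d_\varepsilon f\|_\infty\le\|\kappa\|_{L^1}\big(\|f\|_\infty+\lambda^2\|L_\varepsilon f\|_\infty\big).$$
Optimize over $\lambda>0$. ∎

## 4. The second-order equation and compactness

Along $z=(u,v)$ define
$$B_\varepsilon=\begin{pmatrix}1-\varepsilon^2\nabla_s&\nabla_t\\ \nabla_t&1+\nabla_s\end{pmatrix},$$
and put
$$\hat L_\varepsilon u=\varepsilon^2\nabla_s\partial_su+\nabla_t\partial_tu-\partial_su,\qquad \hat L_\varepsilon v=(\varepsilon^2\nabla_s^2+\nabla_t^2-\nabla_s)v.$$
Split $T(TM)$ into horizontal and vertical parts, so that $\partial z=(\partial u,\nabla v)$. Then $\hat L_\varepsilon z=(\hat L_\varepsilon u,\hat L_\varepsilon v)$ is the covariant form of $L_\varepsilon z$, for the Levi-Civita connection on each part. Write $\mathrm{Rm}$ for the curvature of $M$.

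**Lemma 4.** *For $z$ of class $W^{2,4}_{\rm loc}$,*
$$B_\varepsilon e_\varepsilon(z)=-\hat L_\varepsilon z+\begin{pmatrix}-G+\varepsilon\mathcal H(\varepsilon\partial_su)+\varepsilon\,\mathrm{Rm}(\varepsilon\partial_su,\partial_tu)v\\ -\nabla_tG+v-\partial_tu-\varepsilon(\varepsilon\nabla_sv)\end{pmatrix}. \tag{4}$$
*If $B_\varepsilon e_\varepsilon(z)=0$ and $e_\varepsilon(z)\to0$ uniformly as $|s|\to\infty$, then $e_\varepsilon(z)=0$.*

*Proof.* Expand the left side. In the first row the terms $\nabla_tv$ cancel, and the mixed derivatives give $\varepsilon^2[\nabla_s,\nabla_t]v$. In the second row $\nabla_t\partial_su-\nabla_s\partial_tu=0$. This proves (4).

The operator $B_\varepsilon$ is the identity plus a formally skew-adjoint operator. Thus, for $e=e_\varepsilon(z)$,
$$\int_{[-T,T]\times S^1}\langle B_\varepsilon e,e\rangle=\int_{[-T,T]\times S^1}|e|^2+\tfrac12\Big[\|e_2\|^2-\varepsilon^2\|e_1\|^2\Big]_{-T}^{T}. \tag{5}$$
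Let $T\to\infty$. ∎

Embed $M$ isometrically in a Euclidean space, so that $u$ and $v$ become vector-valued functions.

**Lemma 5.** *For all small $\varepsilon\ge0$, every $\varepsilon$-trajectory satisfies $|z|+|d_\varepsilon z|+|L_\varepsilon z|\le C$, with $C$ independent of the trajectory.*

*Proof.* All suprema below are finite, by (B).

*The bound on $v$.* Since $\partial_tu=v-\varepsilon^2\nabla_sv$,
$$a\ge\mathcal A\ge\tfrac14\|v\|^2-\varepsilon^4\|\nabla_sv\|^2-C.$$
By (3), $\int\varepsilon^2\|\nabla_sv\|^2ds\le C$. Hence $w=1+|v|^2$ has integral at most $C$ over each unit square.

The second row of (4) reads $\hat L_\varepsilon v=-\nabla_tG$. By (1),
$$\tfrac12L_\varepsilon w\ge\varepsilon^2|\nabla_sv|^2-C|v|\big(1+|v|+\varepsilon^2|\nabla_sv|\big)\ge-Cw. \tag{6}$$
So $(1-L_\varepsilon)w\le\mu w$ for a constant $\mu$, and therefore $w\le\mu\,k_\varepsilon*w$.

The family $\{k_\varepsilon\}$ is compact in $L^1$. Hence there is a number $b$ such that each $k_\varepsilon$ is the sum of a function bounded by $b$ and supported in $[-b,b]^2$, and a function of $L^1$ norm at most $1/(2\mu)$. Thus $\sup w\le C+\frac12\sup w$.

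*The derivatives.* Put $m=\|d_\varepsilon z\|_\infty$. The first-order equations (2) give
$$|d_\varepsilon u|\le\varepsilon|\nabla_tv+G|+|v-\varepsilon^2\nabla_sv|\le C(1+\varepsilon m).$$
By (1) and (4), $|\hat L_\varepsilon z|\le C(1+\varepsilon m)^2$. Differentiate the Gauss formula $\partial v=\nabla v+\mathrm{II}(\partial u,v)$, and apply the same formula to $\partial u$. Since $v$ is bounded, this gives
$$|L_\varepsilon z|\le C\big(|\hat L_\varepsilon z|+|d_\varepsilon u|\,|d_\varepsilon z|\big)\le C(1+\varepsilon m)(1+m).$$
Lemma 3(3) now yields $m^2\le C(1+\varepsilon m)(1+m)$. For $C\varepsilon\le\frac12$ this bounds $m$, and hence also $L_\varepsilon z$. ∎

**Remark 6.** The first step also gives the $C^0$ bound needed in (D). There $\mathcal V$ and $\varepsilon\in[\varepsilon_1,1]$ may depend on $s$, with $\varepsilon_1>0$ fixed, and the Floer data may be perturbed over a compact set. The local $L^1$ bound on $w$ persists. Inequality (6) holds where $w$ is large, with $\partial_s\varepsilon^2\partial_s$ in place of $\varepsilon^2\partial_s^2$. Choose a convex function $\chi$ that vanishes on the remaining values of $w$ and has slope one at infinity. The local maximum principle [GT, Theorem 9.20], which bounds a nonnegative subsolution in terms of its local $L^1$ norm, then bounds $1+\chi(w)$.

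**Lemma 7.** *Let $\varepsilon_i\ge0$ tend to $0$. Let $z_i$ be nonconstant $\varepsilon_i$-trajectories from $x^-$ to $x^+$, where $\operatorname{ind}x^--\operatorname{ind}x^+\le1$. Then the index difference is $1$. After shifting and passing to a subsequence,*
$$(z_i,d_{\varepsilon_i}z_i)\to(z_0,d_0z_0)\quad\text{uniformly on }Z,$$
*where $z_0$ is a heat trajectory from $x^-$ to $x^+$.*

*Proof.* By Lemma 5, a subsequence of $h_i=(1-L_{\varepsilon_i})z_i$ has a weak-$*$ limit $h\in L^\infty$. By Lemma 3(1),
$$(z_i,d_{\varepsilon_i}z_i)=\kappa_{\varepsilon_i}*h_i\to\kappa_0*h$$
locally uniformly. Then $\partial_su_i=\nabla_tv_i+G(u_i)$ also converges. So the limit is a classical solution of (2) with $\varepsilon=0$, and by (B) it is a heat trajectory. The same applies to any sequence of shifts of the $z_i$.

The rest is Floer's breaking argument. Choose small disjoint closed $C^0$ balls $U_x$ about the loops $(x,\dot x)$, where $x$ runs over the generators. A heat trajectory that stays in one ball is constant, by (3).

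Shift so that $z_i(0)\in\partial U_{x^-}$. The limit $z_0$ is then nonconstant. For some $y$ and $T$ it lies in the interior of $U_y$ for all $s\ge T$. Suppose infinitely many $z_i$ reach $\partial U_y$ after time $T$, first at time $s_i$. Then $s_i\to\infty$, and a subsequence of $z_i(\cdot+s_i)$ converges to a nonconstant heat trajectory starting at $y$. Repeat this in both time directions. Each link lowers the index, so we obtain a finite chain of nonconstant heat trajectories from $x^-$ to $x^+$.

By the index assumption, $z_0$ is the only link. Thus, for some $T$ and all large $i$, we have $z_i(s)\in U_{x^\pm}$ whenever $\pm s\ge T$. Every limit of $z_i(\cdot+s_i)$ with $s_i\to\pm\infty$ is therefore the constant trajectory at $x^\pm$. Hence the convergence is uniform. ∎

## 5. Linear operators and signs

Let $E\to S^1$ be a Euclidean vector bundle. An *end* is a pair $\alpha=(\nabla_t,P)$, consisting of a metric connection and a symmetric operator of order zero, such that $-\nabla_t^2+P$ is invertible. Its *index* is the number of negative eigenvalues of this operator.

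A *path* $\mathbf p$ is a smooth family $(\nabla_t,P,Q)(s)$ of metric connections, operators of order zero and bundle endomorphisms. We require it to converge exponentially, with all derivatives, to $(\alpha^\pm,0)$ for two ends $\alpha^\pm$. With $\nabla_s=\partial_s$, a path defines $B_\varepsilon$ as above, and also
$$D^{\rm heat}=\nabla_s-\nabla_t^2+P,\qquad D_\varepsilon=\begin{pmatrix}\nabla_s+P&-\nabla_t\\ -\nabla_t+\varepsilon^2Q&1-\varepsilon^2\nabla_s\end{pmatrix}.$$

A cylinder $z=(u,v)$ converging exponentially to generators defines a path. One identifies the bundles $u(s)^*TM$ by parallel transport and puts
$$P=-\mathrm{Rm}(\cdot,\partial_tu)v-\mathcal H,\qquad Q=-\mathrm{Rm}(\cdot,\partial_su)v.$$
Then $D_\varepsilon$ is the covariant linearization of $e_\varepsilon$ at $z$. When $v=\partial_tu$, the operator $D^{\rm heat}$ is the linearized heat operator.

The bundle $E\oplus E$ is orientable, hence trivial. Choose a trivialization and define
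$$T_\varepsilon=B_\varepsilon D_\varepsilon K_\varepsilon:L^4\to L^4,\qquad 0\le\varepsilon\le1.$$

**Lemma 8.** *The operators $T_\varepsilon$ are Fredholm and depend norm-continuously on $(\varepsilon,\mathbf p)$. The kernel and cokernel of $T_\varepsilon$ are canonically those of $D_\varepsilon$ if $\varepsilon>0$, and those of $D^{\rm heat}$ if $\varepsilon=0$.*

*Proof.* Multiplying the matrices gives the same cancellations as in (4). We find $T_\varepsilon=1+\Gamma j_\varepsilon$, where $\Gamma:L^4(\mathbb R,Y)\to L^4$ is bounded and depends continuously on $(\varepsilon,\mathbf p)$. Continuity follows from Lemma 3(2).

Let $\varepsilon>0$. Up to constant invertible matrices, $D_\varepsilon$ and $B_\varepsilon$ are Cauchy–Riemann operators with invertible asymptotic operators. By (C), together with (5) and its analogue for the adjoint, $B_\varepsilon:W^{1,4}\to L^4$ is invertible. By elliptic regularity, $D_\varepsilon:W^{2,4}\to W^{1,4}$ has the same kernel and cokernel as $D_\varepsilon:W^{1,4}\to L^4$. This proves the claim for $\varepsilon>0$.

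For $\varepsilon=0$ the product is triangular:
$$B_0D_0=\begin{pmatrix}D^{\rm heat}&0\\ [\nabla_t,\nabla_s]+\nabla_t\circ(P-1)&\ 1+\nabla_s-\nabla_t^2\end{pmatrix}.$$
The lower right entry is an isomorphism $\mathcal W\to L^4$, by (C) and integration by parts. ∎

In particular, $D_\varepsilon$ and $D^{\rm heat}$ have the same index. The family $T_\varepsilon$ also *transports* orientations from $\det D^{\rm heat}$ to $\det D_\varepsilon$. Transport is independent of the trivialization. Indeed, a change of trivialization $g$ replaces $T_\varepsilon$ by $gT_\varepsilon\circ(1-L_\varepsilon)g^{-1}K_\varepsilon$, and the last factor is a continuous family of isomorphisms by Lemma 3(2).

### Sign conventions

An *orientation rule*, for either family of operators, assigns a line $o(\alpha)$ to each end and an isomorphism
$$\det D^{\mathbf p}\otimes o(\alpha^+)\cong o(\alpha^-),$$
up to a positive factor, to each path. We require it to be continuous, equivariant under bundle isometries, and the identity for constant paths. We also require the normalization $o(\nabla_t,1)=\mathbb R$, with isometries acting trivially.

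Once the lines of the generators are oriented, a rule orients the determinant of each trajectory. A regular trajectory of index one has sign $+1$ if $\partial_sz$ is positively oriented. A regular continuation solution of index zero has sign $+1$ if the orientation is the canonical one of an invertible operator. Three rules are relevant.

* **The Morse rule** for $D^{\rm heat}$. Here $o(\alpha)$ is the top exterior power of the negative eigenspace. Signs come from intersecting oriented unstable spaces with co-oriented stable spaces.
* **The transported rule** for $D_\varepsilon$, obtained from the Morse rule by transport. This is the convention of [SW, §11], which orients $\ker D_\varepsilon$ by its proximity to $\{(\xi,\nabla_t\xi):D^{\rm heat}\xi=0\}=K_0\ker T_0$, after stabilizing if necessary.
* **The cap rule** for $D_\varepsilon$, in the style of [FH, Ab]. A *cap* of $\alpha=(\nabla_t,P)$ is a path from $\alpha$ to $(\nabla_t,1)$, and $o(\alpha)$ is its determinant line. Paths with given ends form a convex set, so this is well defined. Gluing $\mathbf p$ to a cap of $\alpha^+$ is homotopic to gluing a cap of $\alpha^-$ to the path $(\nabla_t(s),1,0)$. The operator of this last path is invertible, just as $B_\varepsilon$ is, and this gives the required isomorphism.

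The cap rule is coherent because linear gluing is associative [FH]. By the next lemma, it defines the same complexes and continuation maps as the transported rule. We may therefore use the transported rule in (D).

**Lemma 9.** *Two rules for the same family give the same signs in indices $0$ and $1$, after a canonical identification of their lines.*

*Proof.* Applying each rule to a cap identifies its line $o(\alpha)$ with the determinant of the cap. The rules then differ by a sign $\sigma(\mathbf p)$, which is locally constant and invariant under bundle isometries.

We claim that the ends of index $k$ on $E$ form a path-connected set. Let $\Pi$ be the orthogonal projection onto the negative eigenspace $F$ of $A=-\nabla_t^2+P$. Consider the segment from $A$ to
$$(1-\Pi)(1-\nabla_t^2)(1-\Pi)-\Pi.$$
Its operators differ from $-\nabla_t^2$ by terms of order zero, since $\Pi$ has a smooth kernel. They preserve $F$, are negative on $F$, and are positive on $F^\perp$. So the segment consists of ends. Its endpoint depends only on the connection and on the $k$-plane $F$ of smooth sections, and such pairs form a connected space. This proves the claim.

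Since paths with given ends form a convex set, $\sigma(\mathbf p)=\sigma_E(k^-,k^+)$ depends only on the isomorphism class of $E$ and the indices of the ends. Constant paths give $\sigma_E(k,k)=1$. Now multiply the identification of lines in index $k$ by $\prod_{i=1}^k\sigma_E(i,i-1)$. ∎

## 6. Proof of Theorem 2

Fix a heat trajectory $z_0$ of index one, and let $T_\varepsilon$ be the operators of its path. By Lemma 8, $T_0$ is onto and $K_0\ker T_0=\mathbb R\,\partial_sz_0$. Let $\ell$ be integration against a smooth compactly supported section, chosen so that $\ell(\partial_sz_0)>0$. Then
$$\Theta=(T_0,\ell K_0):L^4\to L^4\times\mathbb R$$
is an isomorphism.

**Step 1: existence and local uniqueness.** Use the trivialization of $z_0^*T(TM)$ and a metric on $TM$ to write maps near $z_0$ as $z=\phi(\zeta)=\exp_{z_0}\zeta$. Put $\phi'=\partial\phi/\partial\zeta$. By the chain rule, $\hat L_\varepsilon z-\phi'L_\varepsilon\zeta$ is a smooth function of $(\varepsilon,s,t,\zeta,d_\varepsilon\zeta)$.

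Substitute $\zeta=K_\varepsilon h$. Then (4) takes the form
$$\Phi_\varepsilon(h):=(\phi')^{-1}B_\varepsilon e_\varepsilon(z)=h-N\big(\varepsilon,s,(j_\varepsilon h)(s)\big).$$
Here $N(\varepsilon,s,y)\in C^0(S^1)$ is defined for $y$ in a fixed ball about $0$ in $Y$. By (A) and (B), $N$ is smooth in $(\varepsilon,y)$, with first and second derivatives bounded uniformly in $s$.

For small $\delta>0$, the map $\Phi_\varepsilon$ into $L^4$ is therefore $C^1$ on the convex set
$$\Omega_\varepsilon=\{h\in L^4:\ \sup_s\|(j_\varepsilon h)(s)\|_Y<\delta\}.$$
By Lemma 3(2), this set contains a ball about $0$ whose radius is independent of $\varepsilon$. Since $e_\varepsilon(z_0)=(0,-\varepsilon^2\nabla_sv_0)$ and $d\Phi_0(0)=T_0$, we have
$$\|\Phi_\varepsilon(0)\|_{L^4}\le C\varepsilon^2,\qquad \|d\Phi_\varepsilon(h)-T_0\|\le C\big(\varepsilon+\|j_\varepsilon h\|_\infty+\|j_\varepsilon-j_0\|\big). \tag{7}$$
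Fix $\delta$ small. By Lemma 3(2), for all small $\varepsilon\ge0$ the map
$$h\mapsto h-\Theta^{-1}\big(\Phi_\varepsilon(h),\ \ell K_\varepsilon h\big)$$
has Lipschitz constant at most $\frac12$ on $\Omega_\varepsilon$. It moves $0$ by $O(\varepsilon^2)$. So it has exactly one fixed point $h_\varepsilon$ in $\Omega_\varepsilon$, and $\|h_\varepsilon\|_{L^4}\le C\varepsilon^2$.

Put $\zeta_\varepsilon=K_\varepsilon h_\varepsilon$ and $z_\varepsilon=\phi(\zeta_\varepsilon)$. For $\varepsilon>0$, Lemma 3(2) gives
$$\zeta_\varepsilon,\ \partial_t\zeta_\varepsilon=O(\varepsilon^2),\qquad \partial_s\zeta_\varepsilon=O(\varepsilon)\qquad\text{in }C_0(Z)\cap L^4(\mathbb R,C^0(S^1)). \tag{8}$$
In particular $e_\varepsilon(z_\varepsilon)$ tends to zero at both ends. By Lemma 4, $z_\varepsilon$ solves (2). It is thus an $\varepsilon$-trajectory with the same limits as $z_0$.

**Step 2: regularity and sign.** Let $\varepsilon>0$. For $0\le\lambda\le1$, form the operator
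$$T_\varepsilon^\lambda=(\phi')^{-1}B_\varepsilon D_\varepsilon\,\phi'K_\varepsilon$$
along the cylinder $z^\lambda=\phi(\lambda\zeta_\varepsilon)$. Thus $T_\varepsilon^0=T_\varepsilon$.

By the product rule, $d\Phi_\varepsilon(\lambda h_\varepsilon)-T_\varepsilon^\lambda$ consists of the terms in which the derivative falls on $(\phi')^{-1}$ or on $B_\varepsilon$. The latter are curvature terms. Applied to $h$, the difference is therefore bounded pointwise by
$$C\,|K_\varepsilon h|\,\big(|\Phi_\varepsilon(\lambda h_\varepsilon)|+|du^\lambda|\,|e_\varepsilon(z^\lambda)|\big).$$
By (7) and (8), the bracket is $O(\varepsilon)$ in $L^4$. Also $\|K_\varepsilon h\|_\infty\le C\|h\|_{L^4}$. Using (7) again, we conclude that $T_\varepsilon^\lambda\to T_0$ in norm as $\varepsilon\to0$, uniformly in $\lambda$.

For small $\varepsilon$, consider the path of operators $T_{\varepsilon'}$, $0\le\varepsilon'\le\varepsilon$, followed by $T^\lambda_\varepsilon$, $0\le\lambda\le1$. It stays close to $T_0$. So each operator on it is onto, and its one-dimensional kernel is oriented continuously by the condition $\ell>0$. In particular $z_\varepsilon$ is regular.

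At the start of the path, $\ell(\partial_sz_0)>0$. At its end, $\ell((\phi')^{-1}\partial_sz_\varepsilon)>0$ by (8). By the definition and the continuity of the transported rule, $z_0$ and $z_\varepsilon$ have the same sign.

**Step 3: bijectivity.** Let $z_i\to z_0$ as in Lemma 7. The functions
$$\sigma\mapsto\ell\big(\phi^{-1}z_i(\cdot+\sigma)\big)$$
converge uniformly near $0$ to a function with a simple zero at $0$. So they vanish at some $\sigma_i\to0$.

Put $\zeta_i=\phi^{-1}z_i(\cdot+\sigma_i)$ and $h_i=(1-L_{\varepsilon_i})\zeta_i$. By (B), $h_i\in L^4$. By Lemma 7, $\|j_{\varepsilon_i}h_i\|_\infty\to0$, so $h_i\in\Omega_{\varepsilon_i}$ for large $i$. No bound on $\|h_i\|_{L^4}$ is needed for this. Uniqueness in Step 1 gives
$$z_i(\cdot+\sigma_i)=z_{\varepsilon_i}\qquad\text{for large }i. \tag{9}$$

Taking $\varepsilon_i=0$ shows that there are finitely many heat trajectories of index one, modulo shift. So Steps 1 and 2 apply to all of them with one $\varepsilon_0$. Distinct shift classes are a positive uniform distance apart, so (8) shows that $z_0\mapsto z_\varepsilon$ is injective for small $\varepsilon$. If surjectivity failed along a sequence $\varepsilon_i\to0$, Lemma 7 and (9) would give a contradiction. If the index difference is at most $0$, both sets are empty for small $\varepsilon$, by Lemma 7.

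**Step 4: homotopies.** For an admissible homotopy there are three changes.

* Equations (3) and (4) acquire the terms $-\partial_s\mathcal V_s$ and $\varepsilon^2\partial_sG_s$. These are smooth, bounded and supported in $|s|\le1$, and they affect none of the estimates.
* In Lemma 7, let $z_0$ be the limit of the unshifted sequence. It is regular, so its index is nonnegative. Any further link is a nonconstant heat trajectory for one of the two ends of the homotopy, and lowers the index. Hence, for index difference at most $0$, there is no further link and $z_0$ has index $0$.
* The operator $T_0$ is now invertible. Omit $\ell$ and the shifts in Steps 1–3. The path in Step 2 then consists of invertible operators, so it preserves their canonical orientations.

This proves Theorem 2. ∎

## 7. Proof of Theorem 1

Let $a<\infty$ and let $\mathcal V$ be admissible. By Theorem 2 and Lemma 8,
$$CF^a(\mathcal V,\varepsilon)=CM^a(\mathcal V)\qquad(0<\varepsilon\le\varepsilon_0) \tag{10}$$
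as graded complexes over $\mathbb Z$. Tensoring with $R$ and taking homology gives the isomorphism. It is the identity on generators, so it respects the components of $\mathcal LM$.

*Independence of $\varepsilon$.* Fix $\varepsilon\in(0,\varepsilon_0]$. Join it to a nearby $\varepsilon'$ by a path $\varepsilon(s)$ that is close to constant, and constant for $|s|\ge1$. Identity (3) still holds, so a continuation solution is either constant or strictly lowers the action.

If the path is close enough to constant, no solution of the second kind has index at most $0$. Otherwise Floer compactness would produce a nonconstant broken $\varepsilon$-trajectory of total index at most $0$, contradicting Theorem 2. The constant solutions are regular and have sign $+1$, since their linearizations are close to the invertible operators of constant paths.

So the continuation map is the identity under (10). By composition, the same is true on homology for any two parameters in $(0,\varepsilon_0]$.

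*Independence of $\mathcal V$.* Join two admissible perturbations by an admissible homotopy. For small $\varepsilon$, the second part of Theorem 2 says that its Floer and heat continuation maps coincide under (10). Hence the isomorphism is independent of the auxiliary choices.

*Change of level.* For regular values $a<b$, choose one $\mathcal V$ and one $\varepsilon$ that work for both. Under (10), the two maps from level $a$ to level $b$ are induced by the same inclusion of complexes. The isomorphisms therefore form an isomorphism of directed systems. Passing to the direct limit gives the case $a=\infty$, compatibly with all finite levels. ∎
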